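\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\eps}{\epsilon}

\title{The domain of attraction of the ergodic solution for superquadratic
viscous Hamilton-Jacobi Equations in $\mathbb{R}^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask which initial data lead to ergodic behavior for
$u_t-\Delta u+|Du|^m=f(x)$ in $\RN$, when $m>2$ and $f$ is comparable to an
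increasing function $\varphi(|x|)$ which grows at least like a power. The data
are only continuous, with no bound from above or from below. The answer depends
on the integral $\int^\infty\varphi^{-(m-1)/m}dr$. If it is finite, every datum
for which the Cauchy problem is locally solvable has a global maximal solution,
which approaches the ergodic solution exponentially fast, uniformly in $\RN$ and
uniformly with respect to the datum. The condition is sharp, and it holds exactly
when uniqueness fails for the Cauchy problem. If the integral is infinite and $f$
is radial and regular, we give an explicit necessary and sufficient condition on
the datum. For $f=(1+|x|^2)^{\alpha/2}$ with $\alpha<m/(m-1)$, the borderline
datum is the opposite of the ergodic solution plus a term of order
$(\log|x|)^\kappa$, $0<\kappa<1$.
\end{abstract}

\section{Introduction and main results}

This article is concerned with the Cauchy problem
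\begin{align}
u_t-\Delta u+|Du|^m=f(x)&\quad\text{in }\RN\times(0,T),\label{eq}\\
u(x,0)=u_0(x)&\quad\text{in }\RN,\label{ic}
\end{align}
where $m>2$, $f\in W^{1,\infty}_{loc}(\RN)$ is coercive, and $u_0$ is an
\emph{arbitrary} continuous function. Adding $C_1$ to $f$ and $C_2$ to $u_0$ adds
$C_1t+C_2$ to the solutions, and we normalize the data in this way whenever it is
convenient.

The behavior of $u$ as $t\to+\infty$ is tied to the \emph{ergodic problem}
\begin{equation}\label{erg}
\lambda-\Delta\phi+|D\phi|^m=f(x)\quad\text{in }\RN .
\end{equation}
By the results of Barles and Meireles \cite{BM}, this problem is solvable exactly
when $\lambda$ does not exceed a critical value $\lambda^*$. Up to additive
constants only one solution is bounded from below. It corresponds to $\lambda^*$,
and we denote it by $\phi$. Ichihara \cite{I} proved that $u-\lambda^*t$ converges
locally uniformly to $\phi$ plus a constant when the data are bounded from below
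and of polynomial growth. Barles, Quaas and Rodr\'iguez \cite{BQR}, whose work is
our starting point, removed the restrictions on the growth of $f$ and $u_0$ from
above. The range $1<m\le2$ was then treated in \cite{QR}, again for data bounded
from below.

That last restriction cannot simply be dropped: if $\phi_\lambda$ solves
\eqref{erg} with $\lambda<\lambda^*$, then $\phi_\lambda+\lambda t$ solves
\eqref{eq}. Two questions are therefore left open by these works. Which data are
attracted by $\phi+\lambda^*t$? And when is the attraction uniform in space and
with respect to the data, as if the domain were compact? We answer the second
question for all the sources considered in \cite{BQR}. We answer the first for all
those of fast growth, and for regular radial sources of slow growth. For the
remaining ones we obtain a sufficient condition and a nearby necessary one.

For first-order equations it is known that data unbounded from below may produce
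other ergodic constants, or no convergence at all; see \cite{BR,BLNP}, and
\cite{Ishii} for positive results. Exponential rates for related stochastic
control problems are obtained in \cite{AP}, in weighted norms and under a uniform
stability assumption.

The closest precedents concern $m=2$, where $e^{-u}$ solves a linear heat equation
with potential $f$. There the limiting constant is read off from
$\int e^{-u_0-\phi}dx$, and uniform attraction corresponds to the \emph{intrinsic
ultracontractivity} of Davies and Simon \cite{DS}. Murata \cite{Mu} showed that
uniqueness of positive solutions, which for the heat equation is Widder's theorem
\cite{W}, is governed by the integral of $f^{-1/2}$; see also \cite{IM}.
Theorem~\ref{thmB} below is a nonlinear counterpart of these results, although
heat kernels and self-adjointness are no longer available. The criterion in
Theorem~\ref{thmC} differs from both the linear and the first-order ones.

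\subsection{Main Results}

Let $q=\frac m{m-1}\in(1,2)$. Our standing hypothesis is that of \cite{BQR}.
\begin{enumerate}[label=(H\arabic*)]
\item There are constants $\alpha,f_0>0$ and a nondecreasing function $\varphi$ on
$[0,+\infty)$ such that $\varphi(r)\ge f_0^{-1}r^\alpha$ and
\[
f_0^{-1}\varphi(|x|)-f_0\le f(x)\le f_0(\varphi(|x|)+1)\quad\text{in }\RN .
\]
\end{enumerate}

Given $u_0\in C(\RN)$, let $u_n$ be the solution constructed in \cite{BQR} for the
datum $\max(u_0,-n)$, and let $U$ be the nonincreasing limit of the $u_n$. We call
$u_0$ \emph{admissible} if \eqref{eq}-\eqref{ic} has a solution for some $T>0$. In
that case $U$ is the \emph{maximal solution} (Lemma~\ref{lemMax}). We call $u_0$
\emph{ergodic} if $U$ is a solution for all times and, for some $\hat c\in\R$,
\[
U(x,t)-\lambda^*t\to\phi(x)+\hat c\quad\text{locally uniformly as }t\to+\infty .
\]
We begin with what holds for every source.

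\begin{theorem}\label{thmA}
Assume \emph{(H1)}.
\begin{enumerate}[label=(\alph*)]
\item If $u$ is any solution of \eqref{eq} with $T=+\infty$, then $u-\lambda^*t$
tends locally uniformly either to $\phi$ plus a constant or to $-\infty$.
\item If $u_0\ge\psi$, where $\psi\in C^2(\RN)$ is a subsolution of \eqref{erg}
outside some ball for some $\lambda>\lambda^*$, then $u_0$ is ergodic.
\item If $u_0$ is ergodic, then for each $\lambda<\lambda^*$ there is a subsolution
$\psi$ of \eqref{erg} with $u_0\ge\psi-C\log(2+\varphi(|x|))$.
\end{enumerate}
\end{theorem}

The convergence theorem of \cite{BQR} is the case of a constant $\psi$ in (b). Our
first main result shows that there is a sharp threshold in the growth of $f$,
beyond which the initial datum is forgotten altogether.

\begin{theorem}\label{thmB}
Assume \emph{(H1)}. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\displaystyle\int_1^{+\infty}\varphi(r)^{-1/q}\,dr<+\infty$.
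\item There are $C,\gamma>0$, depending only on $N$, $m$ and $f$, such that for every
admissible $u_0$ the maximal solution is global and, for some $\hat c\in\R$,
\[
\sup_{x\in\RN}|U(x,t)-\lambda^*t-\phi(x)-\hat c|\le Ce^{-\gamma t}
\quad\text{for all }t\ge1 .
\]
\item Every admissible datum is ergodic.
\item For some $u_0$ and $T$, Problem \eqref{eq}-\eqref{ic} has two distinct solutions.
\end{enumerate}
\end{theorem}

For $\varphi=r^\alpha$, condition (i) reads $\alpha>q$. When it fails, solutions are
unique without any condition at infinity, but some of them are not attracted by
$\phi$. To decide which ones are, we make the following assumption, which
implies (H1).
\begin{enumerate}[label=(H\arabic*),start=2]
\item $f(x)=F(|x|)$ and, for large $r$, the function $F$ is $C^2$ and nondecreasing,
$F\ge cr^\alpha$ for some $c,\alpha>0$, and $rF'+r^2|F''|\le CF$.
\end{enumerate}
Fix $r_0\ge2$ such that these properties and $F-\lambda^*\ge4$ hold for $r\ge r_0$.
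Set $P=(F-\lambda^*)^{1/m}$ and
\[
d(r)=\int_{r_0}^rP,\qquad \tau(r)=\int_{r_0}^r\frac1{mP^{m-1}},\qquad
M(r)=\int_{r_0}^rmP^{m-1},
\]
all three being zero for $r\le r_0$. We will see that $\phi(x)=d(|x|)+O(1)$.
Condition~(i) means that $\tau$ is bounded. Define $\Psi$ and $\sigma$ by
\[
\Psi(2d(r))=M(r),\qquad \sigma(\tau(r))=\Big(1+\int_{r_0}^rP^{1-2m}\Big)^{1/2}
\qquad(r\ge r_0).
\]
When $\tau$ is unbounded, we associate with $u_0$ the function of one variable
\begin{equation}\label{defG}
G(t)=\inf_{y\in\RN}\Big\{u_0(y)+d(|y|)+\frac{|\tau(|y|)-t|}{\sigma(t)}\Big\},\qquad t\ge0 .
\end{equation}
Our second main result describes the domain of attraction completely. No symmetry
is required of $u_0$.

\begin{theorem}\label{thmC}
Assume \emph{(H2)} and let $u_0\in C(\RN)$.
\begin{enumerate}[label=(\alph*)]
\item If $\tau$ is bounded, $u_0$ is ergodic if and only if $u_0+\phi$ is bounded
from below.
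\item If $\tau$ is unbounded, $u_0$ is ergodic if and only if there is $C_0\ge0$ such that
\begin{equation}\label{test}
\big|\{t\ge0:\ G(t)<h\}\big|\le e^{\Psi(h+C_0)}\quad\text{for all }h\ge0 .
\end{equation}
\end{enumerate}
\end{theorem}

In case (b) this locates the borderline profile up to a bounded error.

\begin{corollary}\label{cor}
Assume \emph{(H2)} with $\tau$ unbounded, and let
$\ell(x)=\Psi^{-1}\big(\log(1+\tau(|x|))\big)$. If $u_0+\phi-\ell$ is bounded from
below, then $u_0$ is ergodic. If $u_0+\phi-\ell$ tends to $-\infty$ along a single
ray from the origin, then it is not.
\end{corollary}

For instance, if $f=(1+|x|^2)^{\alpha/2}$ with $0<\alpha<q$, then
\[
\ell(x)\sim\frac{2m}{m+\alpha}\Big(\frac{1-\alpha^2/q^2}{m}\,\log|x|\Big)^{\kappa},
\qquad\kappa=\frac{m+\alpha}{m+\alpha(m-1)}<1,
\]
and for $\alpha=q$ the correction $\ell$ is of order $(\log\log|x|)^{q/2}$.

\begin{remark}
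The correction is due to the viscosity, and it has the following heuristic
explanation. The optimally controlled diffusion attached to $\phi$ reaches the
sphere $\{2d=h\}$ about once in a time $e^{\Psi(h)}$. From there the controller may
leave for a distant point $y$, gaining $h-u_0(y)-d(|y|)$, provided the remaining
time is $\tau(|y|)$ up to an error of order $\sigma$. Condition \eqref{test} says
that such opportunities are too rare to matter.
\end{remark}

\subsection{Notation}

A \emph{solution} on $[0,T)$ is a continuous function on $\RN\times[0,T)$ which
satisfies \eqref{eq} classically or, equivalently, in the viscosity sense.
Subsolutions are continuous viscosity subsolutions. We write $B_R$ for the open
ball centered at $0$, $\jx=(1+|x|^2)^{1/2}$, $|E|$ for Lebesgue measure, and
$\cF[w]=w_t-\Delta w+|Dw|^m-f$. The letters $c,C$ denote positive constants, also in
exponents, which may change from line to line.

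Let $L(a)=\sup_p(a\cdot p-|p|^m)$, a multiple of $|a|^q$, and
$\cB(p,p')=|p|^m-|p'|^m-m|p'|^{m-2}p'\cdot(p-p')$. Since $q<2<m$, we have the
elementary inequalities
\begin{gather}
c|p-p'|^m\le c(|p|+|p'|)^{m-2}|p-p'|^2\le\cB(p,p')\le C(|p|+|p'|)^{m-2}|p-p'|^2,\label{breg}\\
L(a+\beta)\le L(a)+DL(a)\cdot\beta+C\min\big(|\beta|^q,|a|^{q-2}|\beta|^2\big).\label{lag}
\end{gather}

When working under (H1), we add a large constant to $f$ and replace $\varphi(r)$ by
$\inf_{|x|\ge r}f$. This does not affect condition (i). Then $\varphi$ is continuous,
as large as we wish, and $1\le\varphi(|x|)\le f(x)\le C\varphi(|x|)$. When working
under (H2), we normalize instead by $\lambda^*=0$.

\subsection{Organization of the article}

Section~\ref{sec2} deals with the maximal solution, with estimates valid for all
solutions, and with uniqueness. Section~\ref{sec3} provides the comparison functions
and the sharp bounds for radial sources. The three theorems are proved in
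Section~\ref{sec4}. The known results on which we rely are stated in the appendix
as (A1)--(A4).

\section{Existence and uniqueness of solutions}\label{sec2}

\subsection{The maximal solution}

\begin{lemma}\label{lemMax}
Every subsolution $w$ on $[0,T)$ with $w(\cdot,0)\le u_0$ satisfies $w\le U$. If $U$
is locally bounded from below in $\RN\times[0,T)$, it is a solution of
\eqref{eq}-\eqref{ic}.
\end{lemma}

\begin{proof}
Since $f\ge0$, the function $\max(w,-n)$ is a subsolution bounded from below, so it
lies below $u_n$ by (A2). If $U$ is locally bounded, it solves \eqref{eq} by (A3).
The inequalities $U\le u_n$ give $\limsup U\le u_0(x_0)$ at $(x_0,0)$. For the lower
limit, let $\eps>0$ and compare $u_n$, in $B_1(x_0)$ and for small times, with the
subsolution $u_0(x_0)-\eps-K|x-x_0|^2-K't$. Here $K$ and then $K'$ are chosen large,
independently of $n$.
\end{proof}

\subsection{Estimates along paths}

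Let $\eta$ be the multiple of $(1-|z|^2)_+^3$ with unit integral.

\begin{lemma}\label{lemPath}
Let $u$ be a solution on $[0,T)$ and $0\le s<t<T$. Let $\gamma:[s,t]\to\RN$ and
$\omega:[s,t]\to\R$ be continuous, and locally Lipschitz in $(s,t)$. Assume that
$\omega(s)=\omega(t)=0$, and that $\omega>0$ and $|\omega'|\le C_1/\omega$ in $(s,t)$.
Then, with $C=C(N,m,C_1)$,
\begin{multline*}
u(\gamma(t),t)-u(\gamma(s),s)\\
\le\int_s^t\Big[L(\gamma')+C\min\big(\omega^{-q},|\gamma'|^{q-2}\omega^{-2}\big)
+\int f(\gamma+\omega z)\eta(z)\,dz\Big].
\end{multline*}
\end{lemma}

\begin{proof}
Set $\beta=\omega'z-D\eta/(\omega\eta)$ for $|z|<1$. Then $\int\beta\eta=0$ and
$\int|\beta|^2\eta\le C\omega^{-2}$. Using the equation and integrating the Laplacian
by parts, we get
\begin{align*}
\frac d{dt}\int u(\gamma+\omega z,t)\,\eta\,dz
&=\int\big[Du\cdot(\gamma'+\beta)-|Du|^m+f\big]\eta\,dz\\
&\le\int\big[L(\gamma'+\beta)+f\big]\eta\,dz .
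\end{align*}
It remains to apply \eqref{lag} and to integrate in time.
\end{proof}

Part (a) of the next lemma is a Harnack inequality of a type known for
superquadratic equations; see \cite{CC,CS} and, for $f=0$, \cite{ChS}. Set
$A(r)=1+\int_0^r\varphi^{1/m}$.

\begin{lemma}\label{lemHar}
Let $u$ be a solution on $[0,T)$ and $0\le s<t<T$.
\begin{enumerate}[label=(\alph*)]
\item If $R\ge1$, $x,y\in\overline B_R$ and $t-s\le1$, then, with $C=C(N,m)$,
\[
u(x,t)\le u(y,s)+C\frac{|x-y|^q}{(t-s)^{q-1}}+C(t-s)^{1-q/2}+(t-s)\sup_{B_R}f .
\]
\item Assume \emph{(H1)} and condition (i). For each $\delta\in(0,1]$ there is
$C_\delta$, independent of $u$, such that if $\delta\le t-s\le2$,
\[
u(x,t)\le u(y,s)+C_\delta\big(A(|x|)+A(|y|)\big)\quad\text{for all }x,y\in\RN .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Apply Lemma~\ref{lemPath} with $\omega(t')=\min(t'-s,t-t')^{1/2}$ and
$\gamma=(1-\omega/R)\gamma_0$, where $\gamma_0$ is the affine path from $y$ to $x$.
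We have $|\gamma|+\omega\le R$ and $|\gamma'|\le|\gamma_0'|+1/\omega$, and
$\int\omega^{-q}\le C(t-s)^{1-q/2}$ because $q<2$.

(b) Let $r_j=\max\{r:\varphi(r)\le2^j\}$. Choose $j_0$ with $r_{j_0}\ge1$ and
$\int_{r_{j_0}}^\infty\varphi^{-1/q}\le\delta/3$. We go radially from $y$ to
$\overline B_{r_{j_0}}$, move within this ball, and go radially to $x$. A radial piece
of length $l$ in the shell $\{r_{j-1}\le|x|\le r_j\}$ is given the time
$\delta_j=l2^{-j/q}$. Since $\delta_j^{1-q/2}\le2^j\delta_j+2^{j(1-2/q)}$, part (a)
bounds the increase of $u$ on this piece by $Cl2^{j/m}+C2^{j(1-2/q)}$. These bounds
add up to at most $C(A(|x|)+A(|y|))$, and the times to at most $2\delta/3$. The
remaining time is spent in $\overline B_{r_{j_0}}$, where (a), used twice, gives an
increase of at most $C_\delta$.
\end{proof}

\subsection{A uniqueness result}

For a solution $v$ and a constant $K$ we define
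\[
\cL_vz=z_t-\Delta z+m|Dv|^{m-2}Dv\cdot Dz,\qquad \cM_vz=\cL_vz-K|Dz| .
\]
Both operators obey the maximum principle on bounded sets. For an increasing $C^2$
function $\chi$ we have $\cM_v\chi(W)=\chi'(W)\cM_vW-\chi''(W)|DW|^2$. The
exponential change of unknown below comes from \cite{BM,BQR}; we apply it to the
difference of two solutions.

\begin{lemma}\label{lemLin}
One can fix $K=K(m)$ so that the following holds for every solution $v$. If $u$ is a
subsolution, then $\cL_v(u-v)\le0$ and $\cM_v(-e^{v-u})\le0$. If $Z\in C^{2,1}$, then,
with $C=C(m)$,
\begin{equation}\label{lyap}
\cM_v(v+Z)-|D(v+Z)|^2\ge f+Z_t-\Delta Z-C(1+|DZ|^m).
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi=Du-Dv$. Then $\cL_v(u-v)\le-\cB(Du,Dv)\le-c|\xi|^m$, and hence
\[
\cL_v(-e^{v-u})\le e^{v-u}\big(|\xi|^2-c|\xi|^m\big)\le Ke^{v-u}|\xi|
\]
for $K$ large. The same computation applies to test functions. Inequality
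\eqref{lyap} follows from $\cL_vv=f+(m-1)|Dv|^m$ and Young's inequality.
\end{proof}

\begin{proposition}\label{propU}
Assume \emph{(H1)} and $\int_1^\infty\varphi^{-1/q}=+\infty$. Two solutions on $[0,T)$
with the same initial datum coincide.
\end{proposition}

\begin{proof}
As in the linear theory \cite{IM}, the Harnack inequality confines the solutions to
a uniqueness class of T\"acklind type. Let $u,v$ be two solutions and $T'<T$. Set
$\Phi(r)=\varphi(r)+r^q$. By Cauchy's condensation test,
$\int^\infty\Phi^{-1/q}=+\infty$. Apply Lemma~\ref{lemHar}(a) with $x=0$ and
$t-s=\delta R\Phi(R)^{-1/q}$, where $\delta=\min(1,(T-T')/2)$. This gives $C_1\ge1$ with
\[
v\ge-C_1R\,\Phi(R)^{1/m}\quad\text{in }\overline B_R\times[0,T'],\text{ for all }R\ge1 .
\]
The function $Q(R)=C_1\int_4^8\Phi(sR)^{1/m}ds$ is $C^1$ for $R>0$ and nondecreasing.
It satisfies $\int^\infty Q^{1-m}=+\infty$, and $v+\int_0^RQ\ge0$ in
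$\overline B_{2R}\times[0,T']$. Hence, for any $C_2>0$ and $\bar R\ge1$, the problem
$R'=-C_2Q(R)^{m-1}$, $R(T')=\bar R$, has a solution on $[0,T']$. On the set
$\{\jx\le2R(t),\ 0\le t\le T'\}$ let
\[
Z(x,t)=Q(R(t))\big(\jx-2R(t)\big)+\int_0^{R(t)}Q .
\]
There $Z_t\ge C_2Q^m$, $|DZ|\le Q$ and $\Delta Z\le NQ$. So \eqref{lyap} gives
$\cM_ve^{v+Z}>0$ if $C_2$ is large. The function $z=1-e^{v-u}$ satisfies $\cM_vz\le0$
and vanishes at $t=0$, and $z<1\le e^{v+Z}$ on the lateral boundary. Therefore
$z\le e^{v+Z}$. Since $Z\le\jx-\bar R$ when $\jx\le\bar R$, letting $\bar R\to+\infty$
yields $u\le v$. We conclude by symmetry.
\end{proof}

\section{Subsolutions and sharp estimates}\label{sec3}

\subsection{Superposition of subsolutions}

The minimum of several subsolutions is not a subsolution, but for $m>2$ a smooth
version of it nearly is. Given $\theta>0$, a measure $\nu$ and $C^{2,1}$ functions
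$w_i$, let
\[
w=-\theta\log\int e^{-w_i/\theta}\,d\nu(i).
\]
We assume that differentiation under the integral is permitted, and we denote by
$\mathbb E$ the average with respect to the weights $\pi_i=e^{(w-w_i)/\theta}$. For
finite families $\nu$ is the counting measure.

\begin{lemma}\label{lemSoft}
We have $\cF[w]=\mathbb E\,\cF[w_i]+\mathcal R$, where, with constants depending only
on $m$:
\begin{enumerate}[label=(\alph*)]
\item $\mathcal R\le C\theta^{-m/(m-2)}$;
\item $\mathcal R\le C\theta^{-m/(m-2)}\pi_2$ for a family of two functions;
\item $\mathcal R\le0$ if $\theta=1$ and $|Dw_i|\ge K_1$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $w_t=\mathbb E\,\partial_tw_i$, $Dw=\mathbb E\,Dw_i$ and
$\Delta w=\mathbb E\,\Delta w_i-\theta^{-1}\mathbb E|Dw_i-Dw|^2$. Thus
\[
\mathcal R=\mathbb E\big[\theta^{-1}|Dw_i-Dw|^2-\cB(Dw_i,Dw)\big],
\]
and (a) and (c) follow from \eqref{breg}. For two functions and $\xi=Dw_2-Dw_1$ we get
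$\mathcal R\le\pi_1\pi_2\big(\theta^{-1}|\xi|^2-c(\pi_1^{m-1}+\pi_2^{m-1})|\xi|^m\big)$,
which gives (b).
\end{proof}

\subsection{Estimates for radial sources}

In the rest of this section we assume (H2) and $\lambda^*=0$. For $r\ge r_0$ we have
$P\ge1$, $0\le P'\le CP/r$ and $cr^{\alpha/m}\le P\le Cr^C$. In particular
\begin{equation}\label{conv}
\int_{r_0}^{+\infty}P^{2-m}\,\frac{dr}r<+\infty .
\end{equation}
Let $\rho(h)\ge r_0$ be defined by $2d(\rho(h))=h$. Then $\Psi(h)=M(\rho(h))$ and
$\Psi'(h)=\frac m2P(\rho(h))^{m-2}$. For $h\ge1$ it follows that
\begin{equation}\label{psi}
\rho(h)\le Ch,\quad\tau(\rho(h))\le h,\quad ch^c\le\Psi'(h)\le Ch^C,\quad
0\le\Psi''(h)\le C\Psi'(h)/h .
\end{equation}
Hence powers of $h$ are absorbed by a shift of the argument of $\Psi$:
\begin{equation}\label{absorb}
h^je^{\Psi(h)}=o\big(e^{\Psi(h+1)}\big)\quad\text{as }h\to+\infty,\text{ for every }j .
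\end{equation}
For $|\eps|\le2$, the function $P_\eps=(P^m-\eps)^{1/m}$ is comparable to $P$. By the
uniqueness in (A1), $\phi$ is radial.

\begin{lemma}\label{lemRad}
There is $R_0\ge2r_0$ such that the following holds for $r=|x|\ge R_0$.
\begin{enumerate}[label=(\alph*)]
\item $\phi'\ge K_1$ and $|\phi'-P|\le CP^{2-m}/r$. Consequently $\phi=d+O(1)$, and
$b:=m|\phi'|^{m-2}\phi'$ satisfies $b=M'+O(1/r)$.
\item For $|\eps|\le2$ there is a radial $C^2$ function $\psi_\eps$ with
$\cF[\psi_\eps+\eps t]\le0$, $\psi_\eps'\le-K_1$ and
\[
-C\le\psi_\eps+d-\eps\tau\le C\eps^2\sigma(\tau)^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\zeta=kP^{2-m}/r$ and $p=P_\eps\pm\zeta$. For $r$ large, depending on $k$, we have
$|p'|+(N-1)p/r\le CP/r$ and $\pm(p^m-P_\eps^m)\ge ckP/r$, where $c,C$ do not depend on
$k$ or $\eps$. We fix $k$ so that, for large $r$,
\begin{equation}\label{strict}
\pm(p^m-P_\eps^m)>|p'|+(N-1)p/r .
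\end{equation}

(a) We have $\phi''=|\phi'|^m-P^m-(N-1)\phi'/r$. Let $p=P+\zeta$ and $y=\phi'-p$. If
$y>0$ at some large $r$, then from there on
$y'\ge(p+y)^m-p^m-(N-1)y/r\ge y^m$ by \eqref{strict}, and $y$ blows up. This is
impossible.

Next let $p=P-\zeta$ and $y=p-\phi'$, and suppose $y>0$ at some large $r$. As long as
$\phi'\ge0$ we have $y'\ge(p^{m-1}-(N-1)/r)y\ge y$. Since $p$ grows at most
polynomially, $\phi'$ becomes negative. It stays negative, because $\phi''<0$ at its
zeros. This contradicts the coercivity of $\phi$. So $|\phi'-P|\le\zeta$, and
\eqref{conv} gives $\phi=d+O(1)$.

(b) Take $\psi_\eps=-\int_{r_0}^rP_\eps-\int_r^\infty\zeta$. The differential
inequality follows from \eqref{strict} with the minus sign. The bounds follow from
\eqref{conv} and from
$0\le P-\eps/(mP^{m-1})-P_\eps\le C\eps^2P^{1-2m}$.
\end{proof}

The matching upper bound says that, along a ray, the viscosity costs only a bounded
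amount, however long the journey is.

\begin{lemma}\label{lemRay}
There are $c,C>0$ with the following property. Let $u$ solve \eqref{eq}-\eqref{ic} on
$[0,T)$, and let $\rho\ge R_0$, $|y|\ge2\rho$ and $x=\rho y/|y|$. If $t<T$ and
\[
0\le t-\big(\tau(|y|)-\tau(\rho)\big)\le c\rho^{-C}\sigma(\tau(|y|)),
\]
then $u(x,t)\le u_0(y)+d(|y|)-d(\rho)+C$.
\end{lemma}

\begin{proof}
Let $S^2=\int_\rho^{|y|}P^{1-2m}$ and $0\le\eps\le\min(1,1/S)$. Let $\gamma$ move
radially from $y$ to $x$ with speed $mP_\eps(r)^{m-1}$, where $r=|\gamma|$. The travel
time $t(\eps)$ satisfies $t(0)=\tau(|y|)-\tau(\rho)$ and $dt/d\eps\ge cS^2$. So it
covers an interval of length at least $c\min(S,S^2)$. Since $|y|\ge2\rho$, we have
$S^2\ge c\rho^{-C}$, while $\sigma(\tau(|y|))^2\le1+\rho+S^2$. Thus every $t$ in the
statement is of the form $t(\eps)$. Along $\gamma$ we have
$L(\gamma')+f(\gamma)=mP_\eps^m+\eps$, whence
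\[
\int_0^t\big(L(\gamma')+f(\gamma)\big)
=\int_\rho^{|y|}\Big(P_\eps+\frac\eps{mP_\eps^{m-1}}\Big)dr
\le d(|y|)-d(\rho)+C\eps^2S^2,
\]
and $\eps S\le1$.

We apply Lemma~\ref{lemPath} with $\omega(s)^2=\min\big(rP(r)^{1-m},\,s,\,t-s\big)$.
This satisfies $|\omega'|\le C/\omega$ and $\omega\le\sqrt r\le r/2$. Since $\eta$ is
even and $|D^2f|\le CP^m/r^2$,
\[
\int f(\gamma+\omega z)\eta\,dz\le f(\gamma)+CP/r .
\]
The other error term is at most $C\min(\omega^{-q},P^{2-m}\omega^{-2})$. Where
$\omega^2=rP^{1-m}$ it is at most $CP/r$, and the time integral of $P/r$ is bounded by
\eqref{conv}. Where $\omega^2=s$ we have $s\le r$, so $P^{2-m}\le Cs^{-c}$. The error is
then at most $C\min(s^{-q/2},s^{-1-c})$, which is integrable on $(0,+\infty)$. The case
$\omega^2=t-s$ is the same.
\end{proof}

\subsection{Construction of the inner subsolution}

We now show that a bounded loss on a slowly moving large sphere is hardly felt near
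the origin, even over an infinite time.

\begin{lemma}\label{lemInner}
There are constants $a,J,h_0\ge2$ and $\delta_0>0$, with $\rho(h_0)>R_0$, such that the
following holds. Let $h\in C^1([0,+\infty))$ satisfy
\begin{equation}\label{slow}
h\ge h_0,\qquad|(h^{J+1})'|\le1,\qquad\int_0^{+\infty}e^{-\Psi(h(t)-a)}dt\le\delta_0 .
\end{equation}
Then there is a $C^{2,1}$ function $\Theta\ge0$ on
$\Omega=\{(x,t):t\ge0,\ |x|\le\rho(h(t))\}$ such that $\cF[\phi-\Theta]\le0$,
$\Theta\ge3$ for $|x|=\rho(h(t))$, and $\Theta\le\frac12$ for $|x|\le R_0$.
\end{lemma}

\begin{proof}
Write $\cL=\cL_\phi$ and $\rho=\rho(h(t))$. Let $E$ be a positive radial $C^2$ function
equal to $r^{-n}e^{M(r)}$ for large $r$. For such $r$,
\[
\frac{\cL E}E=-M''-\frac n{r^2}+\Big(M'-\frac nr\Big)\Big(b-M'+\frac{n-N+1}r\Big).
\]
Since $M''\le CM'/r$ and $b-M'=O(1/r)$, we can fix $n$ so that
$\cL E\ge E/\jx-C_1$ in $\RN$. For $\theta_0\in(0,1)$ to be chosen, set
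$a=12/\theta_0$ and
\[
\theta(t)=\frac{\theta_0}{\Psi'(h(t))}\le1,\qquad y=E(x)e^{-\Psi(h(t)-a)},
\]
\[
\Theta=\theta\log(1+y)+C_1\int_0^te^{-\Psi(h(s)-a)}ds .
\]
In $\Omega$ we have $|D\phi|\le CP(\rho)$ and $|D\Theta|\le\theta|DE|/E\le CP(\rho)$. By
\eqref{breg} we can therefore fix $\theta_0$, depending only on $N,m,f$, so that
\begin{equation}\label{temp}
\cB(D\phi-D\Theta,D\phi)\le CP(\rho)^{m-2}|D\Theta|^2\le|D\Theta|^2/\theta .
\end{equation}
Next, $|\theta'|\le C\theta|h'|$ by \eqref{psi}, and
$\log(1+y)\le(1+\log(1+y))\frac y{1+y}$. A direct computation then gives
\[
\cL\Theta\ge\frac{|D\Theta|^2}\theta+\frac{\theta y}{1+y}
\Big(\frac1\jx-C|h'|\big(\Psi'(h)+1+\log(1+y)\big)\Big).
\]
In $\Omega$ we have $\jx\le Ch$, $\log(1+y)\le C+\Psi(h)$ and $|h'|\le h^{-J}$. By
\eqref{psi}, the last bracket is nonnegative if $J$ and $h_0$ are large. Together with
\eqref{temp} this gives
$\cF[\phi-\Theta]=-\cL\Theta+\cB(D\phi-D\Theta,D\phi)\le0$.

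For $|x|=\rho$ and $h_0$ large, \eqref{psi} yields
\[
\log y=\Psi(h)-\Psi(h-a)-n\log\rho\ge a\Psi'(h)/4,
\]
so $\Theta\ge a\theta_0/4=3$. For $|x|\le R_0$ we have
$\Theta\le Ce^{-\Psi(h_0-a)}+C_1\delta_0$, which is at most $\frac12$ if $h_0$ is large
and $\delta_0$ is small.
\end{proof}

\section{Large-time behavior}\label{sec4}

\subsection{General sources}

\begin{proof}[Proof of Theorem~\ref{thmA}]
(a) Let $v=\phi+\lambda^*t$ and $\tilde u=u-v$. The moving barrier in Step~1 and the
use of the upper limit in Step~2 follow \cite{BQR}.

\emph{Step 1.} By \eqref{lyap} and the coercivity of $f$, we have
$\cM_ve^{\phi-t}\ge-C_1e^{-t}$. So, for $k>0$ and $t\ge t_0$, the function
$e^{-k}\big(e^{\phi-(t-t_0)}+C_1(1-e^{-(t-t_0)})\big)$ is a supersolution for $\cM_v$
which tends to $+\infty$ with $|x|$. Comparing it with $1-e^{l-\tilde u}$, $l\in\R$, we
obtain
\begin{equation}\label{stab}
\tilde u(\cdot,t_0)\le l\text{ on }\{\phi\le k\}\ \Longrightarrow\
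1-e^{l-\tilde u}\le e^{-k}(e^\phi+C_1)\text{ for all }t\ge t_0 .
\end{equation}
By Lemma~\ref{lemHar}(a), $\tilde u(\cdot,s+1)\le\tilde u(0,s)+C_k$ on $\{\phi\le k\}$.
Taking $k$ large in \eqref{stab}, we get $\tilde u\le\tilde u(0,s)+C_R$ in
$B_R\times[s+1,+\infty)$, for all $R$ and $s$. If $\inf_s\tilde u(0,s)=-\infty$, it
follows that $\tilde u\to-\infty$ locally uniformly. Otherwise $\tilde u$ is bounded on
each $B_R\times[0,+\infty)$, because Lemma~\ref{lemHar}(a) also gives
$\tilde u(\cdot,s)\ge\tilde u(0,s+1)-C_R$ in $B_R$.

\emph{Step 2.} In the second case the time translates of $\tilde u$ are locally
precompact, by (A3). Let $\bar u(x)=\limsup_{t\to\infty}\tilde u(x,t)$. By stability,
$z=-e^{-\bar u}$ is a negative viscosity subsolution of $\cM_vz=0$. Since
$\cM_v\phi>0$ outside a fixed ball, $z-\eps\phi$ attains its maximum in that ball for
each $\eps>0$. So $z$ attains its maximum, and by the strong maximum principle
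$\bar u$ is a constant $\hat c$.

Let $\tilde u_\infty$ be a limit of $\tilde u(\cdot,\cdot+t_n)$ with $t_n\to+\infty$.
Then $\tilde u_\infty\le\hat c$ and $\cL_v\tilde u_\infty\le0$. Suppose that
$\tilde u_\infty(\cdot,s)\le\hat c-\chi$ for some $s$ and some nonzero $\chi\ge0$ in
$C_c(\RN)$. Let $S_t$ be the semigroup in (A4). The maximum principle, with the
penalization $\eps(\phi+Ct)$, gives $\tilde u_\infty(\cdot,s+t)\le\hat c-S_t\chi$. By
(A4), $S_t\chi$ tends locally uniformly to a constant $2\theta>0$. Hence, for every $k$,
there is $t_0$ with $\tilde u(\cdot,t_0)\le\hat c-\theta$ on $\{\phi\le k\}$. By
\eqref{stab} this implies $\bar u(0)\le\hat c-\theta$, which is false. So
$\tilde u_\infty\equiv\hat c$, and (a) is proved.

(b) Fix $\lambda'\in(\lambda^*,\lambda)$. Apply Lemma~\ref{lemSoft}(b) to
$w_1=\phi+\lambda^*t$ and $w_2=\psi+\lambda't$, with $\theta$ so large that
$C\theta^{-m/(m-2)}\le\lambda-\lambda'$. Then $\cF[w]\le0$ outside a ball, and inside
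it $\cF[w]\le C\pi_2\le Ce^{-(\lambda'-\lambda^*)t/\theta}$. So $w$ minus a bounded
nonnegative function of $t$ is a subsolution, with initial value below $u_0$. By
Lemma~\ref{lemMax}, $U$ is global and $U(0,t)-\lambda^*t$ is bounded from below. We
conclude by (a).

(c) Fix $\lambda'\in(\lambda,\lambda^*)$ and, for $s\ge0$, let
\[
\psi^s(x)=-\theta\log\int_s^{+\infty}e^{-(U(x,t)-\lambda't)/\theta}dt .
\]
For $s>0$, (A3) allows us to use Lemma~\ref{lemSoft}(a) with $t$ as the index. It gives
\[
-\Delta\psi^s+|D\psi^s|^m-f\le-\mathbb E\,U_t+C\theta^{-m/(m-2)} .
\]
Integration in $t$ shows that
$\mathbb E(U_t-\lambda')=\theta e^{(\psi^s-U(\cdot,s)+\lambda's)/\theta}>0$. So $\psi^s$
is a subsolution of \eqref{erg} if $\theta$ is large, and the same holds for its locally
uniform limit $\psi^0$. By Lemma~\ref{lemHar}(a), $U(x,t)\le u_0(x)+C$ for
$t\le1/\varphi(|x|)$. Hence $\psi^0\le u_0+\theta\log\varphi(|x|)+C$.
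\end{proof}

\subsection{Uniform attraction}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Clearly (ii) implies (iii). If (iii) holds and $\lambda<\lambda^*$, then
$\phi_\lambda+\lambda t$ differs from the maximal solution with datum $\phi_\lambda$,
which gives (iv). By Proposition~\ref{propU}, (iv) implies (i). It remains to deduce
(ii) from (i). In what follows no constant depends on the solutions involved.

Since $\int^\infty dA/\varphi=\int^\infty\varphi^{-1/q}dr<+\infty$, there is a positive
nondecreasing function $g\in C^1(\R)$ with
\[
g(A(r))\le\varphi(r),\qquad\int^{+\infty}\frac{ds}{g(s)}<+\infty .
\]

\emph{Step 1: the maximal solution is instantly bounded from below.} Let $v$ solve
\eqref{eq}-\eqref{ic} on $[0,T)$, and let $\delta\le1$ and $0\le s<s+2\delta<T$. Set
$l=v(0,s+2\delta)$. By Lemma~\ref{lemHar}(b), $v\ge l-C_\delta A(|x|)$ for
$t\in[s,s+\delta]$. Define $y(t)$ for $t>s$ by
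$\int_{y(t)}^\infty1/g=(t-s)/C_\delta$, and set
\[
w=v\ \text{ for }t\le s,\qquad w=\max\big(v,\,l-C_\delta y(t)\big)\ \text{ for }s<t\le s+\delta .
\]
As $y(s^+)=+\infty$, we have $w=v$ near each point $(x,s)$. Where
$l-C_\delta y(t)\ge v$ we have $A(|x|)\ge y(t)$, and therefore
$-C_\delta y'=g(y)\le f(x)$. So $w$ is a subsolution, and $u_n\ge w$ for all $n$.
Constants being subsolutions, we get
\[
U\ge v(0,s+2\delta)-C_\delta'\quad\text{in }\RN\times[s+\delta,+\infty).
\]
By Lemma~\ref{lemMax}, $U$ is a global solution. We now take $v=U$ and
$\delta=\frac18$, and use Lemma~\ref{lemHar}(b) once more. For all $s\ge\frac14$ we find
\begin{equation}\label{two}
-C\le U(x,t)-U(0,s)\le CA(|x|)\quad\text{in }\RN\times[s+\tfrac14,s+2].
\end{equation}

\emph{Step 2: a gain on a ball spreads to the whole space.} We claim that there is $R$
with the following property. Let $V$ be a maximal solution, $t_0\ge\frac12$,
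$I=[t_0,t_0+\frac12]$ and $\theta>0$. If $z\le0$ and $\cM_Vz\le0$ in $\RN\times I$, and
$z\le-\theta$ in $\overline B_R\times I$, then
\begin{equation}\label{spread}
z(\cdot,t_0+\tfrac12)\le-\theta/2\quad\text{in }\RN .
\end{equation}

Indeed, by \eqref{two} the function $W=V-V(0,t_0-\frac14)+C+\jx$ satisfies
$\jx\le W\le C_1A(|x|)$ in $\RN\times I$. Since $f$ is large, \eqref{lyap} gives
$\cM_VW\ge f/2\ge g(W/C_1)/2$. The function $\chi(w)=-2\int_w^\infty ds/g(s/C_1)$ is
negative, increasing and concave, so $\cM_V\chi(W)\ge1$. Fix $R$ with
$\chi(R)\ge-\frac14$. For $\eps>0$,
\[
2\theta\big(\chi(W)-\chi(R)-(t-t_0)\big)+\eps W
\]
is a strict supersolution for $\cM_V$ in $\{|x|>R\}\times I$. It is nonnegative at
$t=t_0$, at least $-\theta$ for $|x|=R$, and it tends to $+\infty$ with $|x|$. So it lies
above $z$. Letting $\eps\to0$ at time $t_0+\frac12$ proves \eqref{spread}.

\emph{Step 3: bounded differences.} Let $U,V$ be maximal solutions, normalized by
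$U(0,\frac14)=V(0,\frac14)$. By \eqref{two}, $|U-V|\le C$ in
$\overline B_R\times[\frac12,1]$. Applying \eqref{spread} to $z=-e^{V-U}$ gives
$(U-V)(\cdot,1)\le C+\log2$ in $\RN$. By symmetry, $|U-V|(\cdot,1)\le C$.

\emph{Step 4: contraction.} We conclude by a Doeblin-type argument. For $t\ge1$ both
solutions are bounded from below. By (A2), $\sup_x(U-V)$ is then nonincreasing and
$\inf_x(U-V)$ is nondecreasing in time. Let $t_0\ge1$ and let $\omega$ be the
oscillation of $(U-V)(\cdot,t_0)$. Adding a constant, and exchanging $U$ and $V$ if
necessary, we may assume that $z=U-V$ satisfies $-\omega\le z\le0$ for $t\ge t_0$ and
$z(0,t_0+\frac14)\le-\omega/2$.

The function $-z\ge0$ solves a linear heat equation with drift. By \eqref{two} and (A3),
the drift is bounded in $B_{2R}\times[t_0,t_0+1]$ independently of $U$, $V$ and $t_0$.
The parabolic Harnack inequality gives $z\le-c\omega$ in
$\overline B_R\times[t_0+\frac12,t_0+1]$. Since $\cM_Vz\le\cL_Vz\le0$, \eqref{spread}
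shows that the oscillation at time $t_0+1$ is at most $(1-c/2)\omega$. Taking
$V=\phi+\lambda^*t$, iterating and using Step~3, we obtain (ii).
\end{proof}

\begin{remark}
If (i) fails, the estimate in (ii) is false even among data bounded from below.
Otherwise it would pass to the limit along the data $\max(\phi_\lambda,-n)$, whose
solutions decrease to $\phi_\lambda+\lambda t$ by Proposition~\ref{propU}.
\end{remark}

\subsection{The domain of attraction}

From now on (H2) holds and $\lambda^*=0$. We write $d(y)$ and $\tau(y)$ for $d(|y|)$ and
$\tau(|y|)$, and we recall that $\phi=d+O(1)$.

\begin{proof}[Proof of Theorem~\ref{thmC}(a)]
If $u_0$ is ergodic, $U$ is bounded on $\overline B_{R_0}\times[0,+\infty)$. Then
Lemma~\ref{lemRay} with $\rho=R_0$ gives, whether or not $\tau$ is bounded,
\begin{equation}\label{low}
u_0+d\ge-C\quad\text{in }\RN .
\end{equation}
Conversely, assume \eqref{low} and extend $\psi_0$ to a $C^2$ function on $\RN$. For
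large $C$, the function $\psi_0-C-Ct$ is a subsolution with initial value below $u_0$.
So $u_0$ is admissible by Lemma~\ref{lemMax}, and ergodic by Theorem~\ref{thmB}.
\end{proof}

Now let $\tau$ be unbounded. The function $\sigma\ge1$ is nondecreasing, and
\begin{equation}\label{sigma}
(\sigma^2)'(\tau(r))=mP(r)^{-m}\ \text{ is at most $m$ and tends to $0$ as }r\to+\infty .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmC}(b), sufficiency]
Assume \eqref{test}. Let $a,J,h_0,\delta_0$ be as in Lemma~\ref{lemInner}, and let
$\Lambda$ be a large constant depending only on $N$, $m$, $f$ and $\phi$.

\emph{Step 1: a slowly varying minorant of $G$.} By \eqref{defG},
$G(t')\le G(t)+t'-t$ for $t'\ge t$. Since $\{G<0\}$ has finite measure, $G$ is bounded
from below. Let $h_1\ge h_0+a+3$. After adding a large constant to $u_0$, we may assume
that $H=G-\Lambda$ satisfies $H\ge h_1$ and
\[
|\{H<k+1\}|\le e^{\Psi(k-a-3)}\quad\text{for all }k\ge h_1 .
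\]
Define $\hat h$ and $h$ by
\[
\hat h(t)^{J+1}=\inf_{s\ge0}\big(H(s)^{J+1}+|t-s|\big),\qquad
h(t)^{J+1}=\int_t^{t+1}\hat h(s)^{J+1}ds-1 .
\]
Then $h\in C^1$, $|(h^{J+1})'|\le1$ and $h_0\le\hat h-1\le h\le\hat h\le H$.

If $H(s)<k$, then $H<k+1$ on $[s,s+1]$. So a maximal $1$-separated subset of $\{H<k\}$
has at most $|\{H<k+1\}|$ points. Every point of $\{\hat h<k\}$ lies within
$k^{J+1}+1$ of one of them. Hence $|\{\hat h<k\}|\le4k^{J+1}e^{\Psi(k-a-3)}$. Summing
over the sets $\{k-1\le\hat h<k\}$, $k\in\mathbb N$, we get
\[
\int_0^{+\infty}e^{-\Psi(h-a)}dt\le\sum_{k>h_1}4k^{J+1}e^{\Psi(k-a-3)-\Psi(k-a-2)} .
\]
By \eqref{absorb} this is at most $\delta_0$ if $h_1$ is large. Thus \eqref{slow} holds,
and Lemma~\ref{lemInner} provides $\Omega$ and $\Theta$.

For $(x,t)\in\Omega$ we have $\tau(x)\le h(t)$, and so
$h(t+\tau(x))\ge h(t)-1\ge2d(x)-1$. Consequently
\begin{equation}\label{Gbig}
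G(t+\tau(x))-d(x)\ge d(x)+\Lambda-1\quad\text{in }\Omega .
\end{equation}
Since $u_0(x)\ge G(\tau(x))-d(x)$, this gives $u_0\ge\phi$ for $|x|\le\rho(h(0))$, if
$\Lambda$ is large.

\emph{Step 2: the exterior bound.} Fix $n$, and suppose that
\begin{equation}\label{boot}
u_n\ge\phi-1\quad\text{on }\partial B_{R_0}\times[0,t_1].
\end{equation}
For $t_0\ge0$ let $\eps=2/\sigma(t_0)$. For $|x|\ge R_0$ set
\[
w_\pm=\psi_{\pm\eps}\pm\eps(t-t_0)+G(t_0)-C_2,\qquad
w=-\log\big(e^{1-\phi}+e^{-w_+}+e^{-w_-}\big).
\]
By Lemmas~\ref{lemSoft}(c) and~\ref{lemRad}, $w$ is a subsolution. By \eqref{sigma}, for
each $\delta>0$ we have $\sigma(\tau)^2\le\sigma(t_0)^2+\delta|\tau-t_0|+C_\delta$.
Taking $\delta$ small, we see that the upper bound in Lemma~\ref{lemRad}(b) is at most
$\frac\eps2|\tau-t_0|+C_2$. This defines $C_2$, independently of $t_0$ and $u_0$. At
$t=0$ we obtain
\[
w\le\min(w_+,w_-)\le-d+G(t_0)-\frac{|\tau-t_0|}{\sigma(t_0)}\le u_0 .
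\]
Moreover $w\le\phi-1$, and $w\to-\infty$ as $|x|\to+\infty$ uniformly on $[0,t_1]$, where
$u_n$ is bounded from below. By comparison, $u_n\ge w$ for $|x|\ge R_0$ and $t\le t_1$.

Given $t\le t_1$ and $|x|=\rho(h(t))$, choose $t_0=t+\tau(x)$. By Lemma~\ref{lemRad}(b)
and \eqref{Gbig}, $w_\pm(x,t)\ge G(t_0)-d(x)-C\ge\phi(x)$ if $\Lambda$ is large. Hence
$u_n\ge\phi-1-\log3\ge\phi-3$ on the lateral boundary of $\Omega$ up to time $t_1$.

\emph{Step 3: conclusion.} Under \eqref{boot}, comparison in $\Omega\cap\{t\le t_1\}$
now gives $u_n\ge\phi-\Theta$. In particular $u_n\ge\phi-\frac12$ on
$\overline B_{R_0}\times[0,t_1]$, which improves \eqref{boot}. Since \eqref{boot} holds
for small $t_1$, by continuity it holds for all $t_1$. The lower bounds $\phi-\frac12$
in $\overline B_{R_0}$ and $w$ outside do not depend on $n$. So $U$ is a global solution
by Lemma~\ref{lemMax}, and $U(0,t)$ is bounded from below. By Theorem~\ref{thmA}(a),
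$u_0$ is ergodic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}(b), necessity]
Let $u_0$ be ergodic. Condition \eqref{test} is insensitive to adding a constant to
$u_0$, so we may assume that $\tilde u=U-\phi\to0$ locally uniformly. Constants may now
depend on $u_0$.

\emph{Step 1: the dissipation is finite.} Let $\mu(x)=\exp(-\int_0^{|x|}b)$, so that
$\cL_\phi z=z_t-\mu^{-1}\operatorname{div}(\mu Dz)$. By Lemma~\ref{lemRad}(a),
\[
c\jx^{-C}e^{-M(|x|)}\le\mu(x)\le C\jx^Ce^{-M(|x|)} .
\]
By Lemma~\ref{lemHar}(a), $\tilde u\le C\jx^C$ for $t\ge1$. Let $\chi\in C^2(\R)$ be
convex, zero on $(-\infty,-3]$ and affine on $[0,+\infty)$, with $\chi''=1$ on
$[-2,-1]$. Then $\cL_\phi\chi(\tilde u)\le-\chi''(\tilde u)|D\tilde u|^2$. We multiply by
$\mu$ times a cutoff function and integrate. The terms containing derivatives of the
cutoff vanish in the limit, because $0\le\chi(\tilde u)\le C\jx^C$ while $\mu$ and $D\mu$
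decay faster than any power. With $Y=\min(1,(-1-\tilde u)_+)$ we obtain
\begin{equation}\label{diss}
\int_1^{+\infty}\mathcal E(t)\,dt<+\infty,\qquad
\mathcal E(t)=\int_{\RN}|DY(x,t)|^2\mu(x)\,dx .
\end{equation}
Fix $T_0\ge1$ such that $Y=0$ in $B_1\times[T_0,+\infty)$.

\emph{Step 2: each low value of $u_0+d$ forces some dissipation.} Let $k$ be large, and
set $\rho=\rho(k+C_1)$ and $\delta=P(\rho)^{-m}$, with $C_1$ to be fixed. Consider any
$y$ such that
\begin{equation}\label{bad}
|y|\ge2\rho,\qquad u_0(y)+d(y)<k .
\end{equation}
Let $x=\rho y/|y|$. By Lemma~\ref{lemRay}, there is an open interval $I_y$, with left
endpoint $\tau(y)-\tau(\rho)+\delta$ and length $k^{-C}\sigma(\tau(y))$, such that
$U(x,t-\delta)\le k-d(\rho)+C$ for $t\in I_y$. By Lemma~\ref{lemHar}(a), the same bound
with a larger $C$ holds for $U(\cdot,t)$ on $B_\rho\cap B_{\sqrt\delta}(x)$. On this set
$\phi\ge d(\rho)-C$, because $P(\rho)\sqrt\delta\le1$. So there
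\[
\tilde u(\cdot,t)\le k-2d(\rho)+C=C-C_1,
\]
with $C$ independent of $C_1$. We fix $C_1=C+2$.

For $t\in I_y$ with $t\ge T_0$, the function $Y(\cdot,t)$ therefore vanishes on $B_1$ and
equals $1$ on a subset of $B_\rho$ of measure at least $k^{-C}$. Poincar\'e's inequality
in $B_\rho$ gives
\[
\mathcal E(t)\ge k^{-C}e^{-M(\rho)}=k^{-C}e^{-\Psi(k+C_1)} .
\]
Let $O_k$ be the union of the intervals $I_y$ over all $y$ satisfying \eqref{bad}. By
\eqref{diss},
\begin{equation}\label{Ok}
|O_k|\le k^Ce^{\Psi(k+C_1)} .
\end{equation}

\emph{Step 3: covering.} Let $G(t)<k$. By \eqref{defG} and \eqref{low}, there is $y$
with $u_0(y)+d(y)<k$ and $|t-\tau(y)|\le2k\sigma(t)$. By \eqref{sigma},
$\sigma(t)^2\le\sigma(\tau(y))^2+2mk\sigma(t)$. Hence
$\sigma(t)\le\sigma(\tau(y))+2mk$ and
\[
|t-\tau(y)|\le Ck^2\sigma(\tau(y)) .
\]
If $|y|<2\rho$, this gives $t\le k^C$. Otherwise $t$ belongs to the interval obtained by
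dilating $I_y$ about its center by a factor $k^C$. That interval is contained in the
corresponding dilate of the component of $O_k$ which contains $I_y$. Therefore
$|\{G<k\}|\le k^C(1+|O_k|)$. By \eqref{Ok} and \eqref{absorb}, this is at most
$e^{\Psi(k+C_1+1)}$ for large $k$, and \eqref{test} follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
In the first case we may assume $u_0+d\ge\ell$. If $G(t)<h$, there is $y$ with
$\tau(y)\le e^{\Psi(h)}$ and $t\le\tau(y)+h\sigma(t)$. Since $\sigma(t)^2\le1+mt$, we get
$t\le2e^{\Psi(h)}+C(1+h^2)$, and \eqref{test} holds by \eqref{absorb}.

In the second case, for every $k>0$ there is $t_k$ such that
$G(t)\le\Psi^{-1}(\log(1+t))-k$ for $t\ge t_k$. Hence
$|\{G<h\}|\ge e^{\Psi(h+k)}-1-t_k$. Taking $k=C_0+1$ and letting $h\to+\infty$ shows that
\eqref{test} fails for every $C_0$.
\end{proof}

\appendix
\section{Appendix}

We state here the known results used above, for $m>2$ and $f$ satisfying (H1). We have
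also used the strong maximum principle and the Harnack inequality for the heat operator
with a bounded drift.

\begin{enumerate}[label=(A\arabic*)]
\item \emph{The ergodic problem} (\cite{BM}, Sections 2--4). There is $\lambda^*\in\R$
such that \eqref{erg} has a $C^2$ solution if and only if $\lambda\le\lambda^*$. Up to
additive constants there is exactly one solution $\phi$ bounded from below, and it
corresponds to $\lambda^*$. Moreover $\phi(x)/|x|\to+\infty$ as $|x|\to+\infty$
(\cite{BQR}, Lemma~4).

\item \emph{Data bounded from below} (\cite{BQR}, Theorems 1 and 4). Let $f\ge0$. Every
continuous datum bounded from below has a global solution bounded from below. If a
subsolution and a solution on $[0,T)$ are both bounded from below and are ordered at
$t=0$, they remain ordered.

\item \emph{Interior estimates.} Continuous viscosity solutions of \eqref{eq} are
classical. On a compact subset of a bounded open cylinder, $Du$, $D^2u$ and $u_t$ are
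bounded in a H\"older norm in terms of the two sets, of $N$, $m$ and $f$, and of the
oscillation of $u$ in the cylinder. This follows from the local gradient bound
(\cite{B,SZ}; see also the appendix of \cite{BQR}) and Schauder theory.

\item \emph{Positive recurrence} (\cite{K}, Chapters 3 and 4). Let $\mathbf b$ be a
locally Lipschitz vector field. Suppose that some coercive $C^2$ function $W$ satisfies
$-\Delta W+\mathbf b\cdot DW\ge1$ outside a ball. Then the diffusion generated by
$\Delta-\mathbf b\cdot D$ does not explode and has an invariant probability measure with
positive density. Its semigroup $S_t$ is such that, for bounded continuous $\chi$, the
function $S_t\chi$ converges to the mean of $\chi$ for this measure. The convergence is
locally uniform by interior estimates. We use this with
$\mathbf b=m|D\phi|^{m-2}D\phi$ and $W=\phi$, for which
$-\Delta W+\mathbf b\cdot DW=f-\lambda^*+(m-1)|D\phi|^m$.
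\end{enumerate}

\end{document}
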